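\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sif}{\mathcal{S}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\dx}{\mathrm{d}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newenvironment{Proof}{\par\noindent\textbf{Proof.}~}
  {\hfill$\square$\smallskip\par}

\begin{document}

\title{Patterns in dense subsets of sifted sets\\ and the definability of multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Q$ be any set containing a positive proportion of the primes up to $X$.
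We first prove that there are integers $s$ and $q$, independent of $k$, such
that every vector of $(q\Z)^k$ with entries of size at most $\log X$ is a signed
sum of $2s$ patterns of logarithmic length, each of which has
$\gg X/\log^k X$ translates in $\Q$. We then deduce that, for every set $\Q$ of
primes of positive relative upper density, one existential formula with
parameters defines all finite sets from addition and $\Q$. It follows that
multiplication is first-order definable in $(\N,+,\Q)$, although $\Q$ need not
satisfy any form of the prime $k$-tuple conjecture. The results are
unconditional and hold for every dense subset of a sifted set of density zero.
In particular they apply to the sums of two squares and to the primes of the
form $x^2+y^2+1$.
\end{abstract}

\section{Introduction}

Let $\N$ be the set of non-negative integers, $\PP$ the set of primes and $\A$ a
subset of $\N$. We study the question whether multiplication is first-order
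definable in the structure $(\N,+,\A)$, when $\A$ is an arbitrary dense subset
of the primes or of another set produced by a sieve. We show that it always is.
The reason lies in the additive structure of the patterns which $\A$ forms in
intervals comparable with its mean spacing.

We recall the main earlier results, and refer to B\`es \cite{Bes} for a survey.
In 1929 Presburger showed that the theory of $(\N,+)$ is decidable. In 1957
Putnam \cite{Putnam} noted that addition and the set of squares define
multiplication, whereas the work of B\"uchi \cite{Buchi} of 1960 shows that the
theory remains decidable when the powers of $2$ are added. For the primes, Woods
\cite{Woods} in 1981 and Bateman, Jockusch and Woods \cite{BJW} in 1993 proved
that $(\N,+,\PP)$ defines multiplication if Dickson's prime $k$-tuple conjecture
is true. In 1998 Boffa \cite{Boffa} obtained the same conclusion, under the same
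conjecture, for the primes in a reduced residue class. Kaplan and Shelah
\cite{KS} showed that the conjecture makes the corresponding theory of $\Z$,
with signed primes and no order, decidable. In 2021 Bhardwaj and Tran \cite{BT}
defined multiplication from addition, order and the squarefree numbers, for
which the analogue of the $k$-tuple conjecture is a theorem. Further
undecidability results for special sequences are due to Karimov, Nieuwveld and
Ouaknine \cite{KNO}. The structure $(\N,+,\PP)$ itself is the subject of a
recent preprint of Nieuwveld \cite{Nieuwveld}, and we claim no novelty for the
case $\A=\PP$.

The argument of \cite{BJW} rests on the occurrence of prescribed patterns of
primes, and a dense subset need not retain such patterns. Suppose, for instance,
that we delete every prime $p$ for which $(p,p+\log\log p]$ contains a prime. The
remaining set has relative density $1$, but it contains only finitely many
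translates of any given pair. Thus neither Dickson's conjecture nor the
Maynard--Tao theorem \cite{Maynard} has an analogue for dense subsets.

Here we do not prescribe any pattern. We prove that a prescribed vector is a
signed sum of patterns which do occur, and that the number of summands does not
depend on the dimension (Theorem \ref{Thm-patterns}). This independence allows a
single formula to describe all finite sets (Theorem \ref{Thm-finite}), and the
definability of multiplication follows (Theorem \ref{Thm-mult}). The only
arithmetical tool is an upper bound sieve.

We need some notation. Fix distinct integers $b_1,\dots,b_m$, sets of primes
$\RR_1,\dots,\RR_m$ and $\eta\in(0,1/5]$. Write $p\,\|\,n$ if $p\mid n$ and
$p^2\nmid n$, and put
\begin{equation}
\label{S-def}
\Sif=\{n\geq1:\ \text{there are no $j\le m$ and $p\in\RR_j$ with }
p\leq n^{\eta}\text{ and } p\,\|\,n+b_j\},
\end{equation}
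\[
V(X)=\prod_{j=1}^m\ \prod_{\substack{p\in\RR_j\\ p\leq X}}\Bigl(1-\frac1p\Bigr).
\]
We call $\Sif$ a \emph{sifted set}, and we always assume that $V(X)\to0$ as
$X\to\infty$. Given $\delta>0$, we say that $\A\subseteq\Sif$ is
\emph{$\delta$-dense} if
\begin{equation}
\label{dense}
|\A\cap[1,X]|\geq\delta X\,V(X)
\end{equation}
for infinitely many integers $X$. A \emph{pattern} is a vector
$\h=(h_1,\dots,h_k)$ of distinct positive integers. Our first result is the
following.

\begin{Theorem}
\label{Thm-patterns}
Let $\Sif$ be a sifted set and $\delta>0$. There are positive integers $s$ and
$q$, depending only on $b_1,\dots,b_m,\eta,\delta$, with the following property.
For every $k\geq1$ there are constants $\Lambda_k,\theta_k>0$ such that, if $X$
is sufficiently large and $\A\subseteq\Sif$ satisfies \eqref{dense}, then every
$\vv\in(q\Z)^k$ with $\max_i|v_i|\leq1/V(X)$ can be written as
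\begin{equation}
\label{signed-sum}
\vv=\h^{(1)}+\dots+\h^{(s)}-\h^{(s+1)}-\dots-\h^{(2s)},
\end{equation}
where each $\h^{(j)}$ is a pattern with entries at most $\Lambda_k/V(X)$ and
\[
|\{1\le x\leq X:\ x+h^{(j)}_1,\dots,x+h^{(j)}_k\in\A\}|\geq\theta_kX\,V(X)^k .
\]
\end{Theorem}
The modulus $q$ is needed because $\A$ may lie in an arithmetic progression. The
theorem may be compared with the result of Ramar\'e and Ruzsa \cite{RR} that
dense subsets of sifted sequences are, apart from congruence obstructions, bases
of bounded order. The essential feature here is that $s$ and $q$ do not depend
on $k$. Bogolyubov's lemma \cite{Bogolyubov} also gives a bounded number of
summands in every dimension, but it only produces a Bohr set, which need not
contain any prescribed non-zero vector. For the primes we obtain the
\begin{Corollary}
\label{Cor-log}
For every $\delta>0$ there are positive integers $s$ and $q$ such that the
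following holds. Let $k\geq1$, let $X$ be large in terms of $k$ and $\delta$,
and let $\Q$ be a set of at least $\delta X/\log X$ primes up to $X$. Then every
$\vv\in(q\Z)^k$ with $\max_i|v_i|\leq\log X$ has the form \eqref{signed-sum},
where each pattern $\h^{(j)}$ has entries $\ll_{k,\delta}\log X$ and has
$\gg_{k,\delta}X/\log^kX$ translates contained in $\Q$.
\end{Corollary}

The proof of Theorem \ref{Thm-patterns} also shows that the patterns can be
taken to be intersections of two translated pieces of $\A$. Each of them is then
described by a bounded number of parameters, and this gives our first
application.
\begin{Theorem}
\label{Thm-finite}
Let $\Sif$ be a sifted set and $\delta>0$. There is an existential formula
$\Phi(u;\z)$, in the language with $0,1,+,<$ and one unary predicate, with the
following property. If the predicate is interpreted as any $\delta$-dense set
$\A\subseteq\Sif$, then the sets $\{u\in\N:\Phi(u;\z)\}$, with $\z$ running over
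tuples of natural numbers, are exactly the finite subsets of $\N$.
\end{Theorem}
Our main application is the following.
\begin{Theorem}
\label{Thm-mult}
Let $\A$ be a $\delta$-dense subset of a sifted set $\Sif$. Then multiplication
is first-order definable without parameters in $(\N,+,\A)$, by a formula which
depends only on $\Sif$ and $\delta$. In particular the first-order theory of
$(\N,+,\A)$ is undecidable.
\end{Theorem}
The assumption $V(X)\to0$ cannot be omitted, as the odd numbers show. We list
some special cases.
\begin{Corollary}
\label{Cor-examples}
Multiplication is definable in $(\N,+,\A)$ if $\A$ is a subset of positive
relative upper density of one of the following sets:
\begin{itemize}
\item[(i)] the primes;
\item[(ii)] the positive sums of two squares;
\item[(iii)] the primes of the form $x^2+y^2+1$.
\end{itemize}
The same holds for $\A=\{p\in\PP:p+2\in\PP\}$, unless this set has
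$o(X/\log^2X)$ elements up to $X$.
\end{Corollary}
Case (i) contains Boffa's theorem without its hypothesis, and it covers every
Chebotarev set of primes. It also shows that, whenever the primes are split into
finitely many classes, one class alone defines multiplication together with
addition.

\section{Main Lemmas}

Implied constants may depend on $b_1,\dots,b_m,\eta,\delta$, and any further
dependence is indicated. Intervals are intervals of integers. We write
$\T=\mathbb R/\Z$, $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to
$\Z$. For a finitely supported function $f$ on $\Z^k$ we put
$\widehat f(\xi)=\sum_\n f(\n)e(\n\cdot\xi)$, and its norms are taken with
respect to counting measure.

Let $X$ be a large integer satisfying \eqref{dense} and put $\rho=V(X)$. Then
$\rho=o(1)$, and $\rho\gg(\log X)^{-m}$ by Mertens' theorem. Let
$M=1+\max_{j,j'}|b_j-b_{j'}|$. By the pigeonhole principle there is a residue
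$a$ such that
\begin{equation}
\label{AX-def}
\A_X=\{n\in\A:\ \sqrt X<n\leq X,\ n\equiv a \bmod M\}
\quad\text{satisfies}\quad
|\A_X|\geq c_0\rho X,
\end{equation}
where $c_0=\delta/(2M)$. For a pattern $\h$ we let
\[
r(\h)=|\{x\in\Z:\ x+h_1,\dots,x+h_k\in\A_X\}|.
\]
We use Selberg's sieve in the following form.

\begin{Lemma}[see Theorem 4.1 of Halberstam--Richert \cite{HR}]
\label{Selberg}
Let $D\geq1$, $z\ge2$, and let $\mathcal P$ be a set of primes less than $z$. For
$p\in\mathcal P$ let $\Omega_p$ be a set of $g(p)p^2$ residue classes modulo
$p^2$, where $g(p)\leq\min(1/2,D/p)$. Among any $X$ consecutive integers, the
number of those lying in no $\Omega_p$ is
\[
\ll_D X\prod_{p\in\mathcal P}(1-g(p))+z^7 .
\]
\end{Lemma}
The last term bounds the usual sum of $3^{\omega(d)}|R_d|$ over squarefree
$d<z^2$, since here the remainders satisfy $|R_d|\leq d^2$.

Put $\varpi(n)=|n|/\varphi(|n|)$ for $n\neq0$, $\varpi(0)=1$, and
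$w(n)=\prod_{j,j'}\varpi(n+b_j-b_{j'})$. Every fixed power of $n/\varphi(n)$ has
bounded mean value, so H\"older's inequality gives
\begin{equation}
\label{w-moments}
\sum_{|n|\leq L}w(n)^t\ll_tL\qquad(L\geq1,\ t\geq1).
\end{equation}

\begin{Lemma}
\label{tuples}
For every pattern $\h\in[1,\sqrt X]^k$ we have
\[
r(\h)\ll_k\rho^kX\prod_{i<i'}w(h_i-h_{i'})^{km}.
\]
\end{Lemma}
\begin{Proof}
We may assume that the $h_i$ are congruent modulo $M$, since otherwise
$r(\h)=0$. By the choice of $M$, the $km$ numbers $h_i+b_j$ are then distinct.
Let $\Delta\neq0$ be the product of their differences, and let $m_p$ be the
number of $j$ with $p\in\RR_j$. Take $z=X^{\eta/2}\leq X^{1/10}$, and let
$\mathcal P$ consist of the primes $p\nmid\Delta$ with $2km<p<z$.

The integers $x$ counted by $r(\h)$ lie among $X$ consecutive integers. By
\eqref{S-def} and \eqref{AX-def}, they satisfy none of the relations
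$p\,\|\,x+h_i+b_j$ with $p\in\mathcal P\cap\RR_j$. This excludes $km_p(p-1)$
classes modulo $p^2$. Lemma \ref{Selberg} gives
\[
r(\h)\ll_k X\exp\Bigl(-k\sum_{p\in\mathcal P}\frac{m_p}p\Bigr)+X^{7/10}
\ll_k\rho^kX\,\varpi(\Delta)^{km},
\]
because $\sum_{z\leq p\leq X}1/p\ll1$. Finally
$\varpi(\Delta)\ll\prod_{i<i'}w(h_i-h_{i'})$.
\end{Proof}

\begin{Lemma}
\label{averages}
Let $1\le L\leq\sqrt X$. With sums restricted to patterns, we have
\begin{equation}
\label{r-moments}
\sum_{\h\in[1,L]^k}r(\h)^t\ll_kL^k(\rho^kX)^t\qquad(t=1,2)
\end{equation}
and, uniformly in $u\in\Z$,
\begin{equation}
\label{r-quadruples}
\sum_{\substack{\h\in[1,L]^4\\ h_1+h_2-h_3-h_4=u}}r(\h)\ll L^3\rho^4X .
\end{equation}
\end{Lemma}
\begin{Proof}
The case $k=1$ is contained in Lemma \ref{tuples}. For $k\ge2$, the product in
that lemma and its square are at most $\sum_{i<i'}w(h_i-h_{i'})^{k^3m}$. Given
$i<i'$, each value of $h_i-h_{i'}$ arises from at most $L^{k-1}$ vectors in
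\eqref{r-moments}, and from at most $L^2$ vectors in \eqref{r-quadruples}. Both
estimates now follow from \eqref{w-moments}.
\end{Proof}
For the primes, the case $t=1$ of \eqref{r-moments} goes back to Gallagher
\cite{Gallagher}. A mean square of the singular series, which corresponds to
$t=2$, was used by Pintz \cite{Pintz}.

For finitely supported functions $f_1,\dots,f_{2s}$ on $\Z^k$ and $\vv\in\Z^k$ we
define
\[
T_\vv(f_1,\dots,f_{2s})
=\sum_{\n_1+\dots+\n_s-\n_{s+1}-\dots-\n_{2s}=\vv}\ \prod_{j=1}^{2s}f_j(\n_j)
=\int_{\T^k}\prod_{j=1}^s\widehat f_j(\xi)\,\overline{\widehat f_{s+j}(\xi)}\;
e(-\vv\cdot\xi)\,\dx\xi .
\]
Here and below all such functions are non-negative, and $T_\vv(f)$ stands for
$T_\vv(f,\dots,f)$. The next lemma is one-dimensional. It will supply the
integers $s$ and $q$.

\begin{Lemma}
\label{one-dim}
For every $C\geq1$ there are integers $s\geq2$, $q,J\geq1$ and a constant $c>0$
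with the following property. For every $N\geq1$, the probability measures $\nu$ on
$[1,2N]$ with
\begin{equation}
\label{L4}
\int_\T|\widehat\nu(\xi)|^4\,\dx\xi\leq\frac CN
\end{equation}
can be split into at most $J$ classes so that
$T_v(\nu_1,\dots,\nu_{2s})\geq c/N$ whenever $\nu_1,\dots,\nu_{2s}$ belong to one
class, $q\mid v$ and $|v|\leq cN$.
\end{Lemma}
\begin{Proof}
Put $R=\lceil480C\rceil$, $q=R!$ and $\epsilon=1/(4R^2)$. Let $\MM$ be the set of
$\xi\in\T$ within $1/N$ of a multiple of $1/q$. We first show that
\begin{equation}
\label{gap}
|\widehat\nu(\xi)|<1-\epsilon\qquad(\xi\notin\MM).
\end{equation}
Suppose that $|\widehat\nu(\xi)|\geq1-\epsilon$ and write
$\widehat\nu(\xi)=|\widehat\nu(\xi)|e(\alpha)$. Since
$1-\cos jt\leq j^2(1-\cos t)$, for $0\leq j\leq R$ we have
\[
1-|\widehat\nu(j\xi)|\leq\sum_n\nu(n)\bigl(1-\cos2\pi j(n\xi-\alpha)\bigr)
\leq j^2\epsilon\leq\frac14 .
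\]
The derivative of $\widehat\nu$ is bounded by $4\pi N$. Hence
$|\widehat\nu|\geq1/2$ on the arc of radius $1/(60N)$ about $j\xi$, and this arc
contributes at least $1/(480N)$ to \eqref{L4}. So two of these $R+1$ arcs meet,
and $\|j\xi\|\leq1/(30N)$ for some $1\leq j\leq R$. As $j\mid q$, we get
$\xi\in\MM$, which proves \eqref{gap}.

Choose $s\geq2$, and then $\gamma,c>0$, so that
\[
(1-\epsilon)^{2s-4}C\leq\frac1{240s},
\qquad
2q\,(2s\gamma+2\pi c)\leq\frac1{240s}.
\]
The set $\MM$ has a $\gamma/(16\pi N)$-net with $O(q/\gamma)$ points. We classify
the measures by the values of $\widehat\nu$ at these points, up to an error
$\gamma/2$. The number of classes is bounded by some $J$ independent of $N$, and
two transforms from the same class differ by at most $\gamma$ on $\MM$.

Now consider the integral for $T_v(\nu_1,\dots,\nu_{2s})$. By \eqref{gap},
\eqref{L4} and H\"older's inequality, the contribution of $\T\setminus\MM$ has
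modulus at most $1/(240sN)$. On $\MM$ we have $|e(-v\xi)-1|\leq2\pi c$, so the
integrand differs from $|\widehat\nu_1|^{2s}$ by at most $2s\gamma+2\pi c$. Since
$\MM$ has measure at most $2q/N$, this replacement costs at most $1/(240sN)$.
Finally, if $|\xi|\leq1/(60sN)$ then
$|\widehat\nu_1(\xi)|^{2s}\geq(1-1/(4s))^{2s}\geq1/2$. Therefore
\[
T_v(\nu_1,\dots,\nu_{2s})\geq\frac1{60sN}-\frac2{240sN}=\frac1{120sN}\geq\frac cN .
\]
\end{Proof}

\section{Proof of Theorem \ref{Thm-patterns} and Corollary \ref{Cor-log}}
\label{Sec-patterns}

Let $\lambda\geq1$ be a constant, let $X$ be large in terms of $\lambda$, and put
$N=\lceil\lambda/\rho\rceil$, so that $\lambda\leq N\rho\leq2\lambda$. For
$x\in\Z$ let
\[
W_x=\{n\in[1,N]:\ x+n\in\A_X\},
\]
and let $\mu_x$ be the uniform probability measure on $W_x$ if this set is not
empty. A typical $\mu_x$ has a bounded number of atoms, so it is far from
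satisfying \eqref{L4}. The next lemma shows that \eqref{L4} holds after
convolution with any dense set, and that the constant does not depend on the
density of that set. Its first step passes from sieve bounds for moments to a
positive proportion of short intervals, as in Bazzanella, Languasco and
Zaccagnini \cite{BLZ}.

\begin{Lemma}
\label{windows}
There are $C\geq1$ and $c_1>0$, depending only on $b_1,\dots,b_m,\eta,\delta$,
with the following property. Let $\beta$ be the uniform probability measure on a
set $B\subseteq[1,N]$ with $|B|\geq N/\lambda$. Then there are at least $c_1X$
integers $x$ such that $|W_x|\geq c_1\lambda$ and $\mu_x*\beta$ satisfies
\eqref{L4}.
\end{Lemma}
\begin{Proof}
The set $W_x$ is empty unless $-N\le x\le X$, so it is non-empty for at most $2X$
values of $x$. By \eqref{AX-def} we have $\sum_x|W_x|=N|\A_X|\geq c_0\lambda X$.
Expanding the power and using \eqref{r-moments}, we also get
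\begin{equation}
\label{W-moments}
\sum_x|W_x|^t\ll\sum_{i=1}^t(N\rho)^iX\ll\lambda^tX\qquad(t=2,3).
\end{equation}
Let $\mathcal D$ be the set of $x$ with $|W_x|\geq c_0\lambda/4$. Then
$\sum_{x\in\mathcal D}|W_x|\geq c_0\lambda X/2$. The Cauchy--Schwarz inequality and
\eqref{W-moments} give $|\mathcal D|\geq2c_1X$ for a suitable
$c_1\in(0,c_0/4]$.

Let $K$ be the symmetric probability measure on $\Z$ with
$\widehat K=|\widehat\beta|^4$. Its values are at most $1/|B|\leq\lambda/N$, and
\[
|W_x|^4\int_\T|\widehat\mu_x\widehat\beta|^4\,\dx\xi
=\sum_{h_1,\dots,h_4\in W_x}K(h_1+h_2-h_3-h_4).
\]
We sum this over $x$. By \eqref{r-quadruples}, the quadruples with distinct
entries contribute
\[
\ll\sum_uK(u)N^3\rho^4X\ll\lambda^4X/N .
\]
The other quadruples contribute at most $6(\lambda/N)\sum_x|W_x|^3\ll\lambda^4X/N$,
by \eqref{W-moments}. Hence
\[
\sum_{x\in\mathcal D}\int_\T|\widehat\mu_x\widehat\beta|^4\,\dx\xi\ll\frac XN .
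\]
If $C$ is large enough, then \eqref{L4} fails for at most $c_1X$ elements of
$\mathcal D$.
\end{Proof}

We choose $B$ by Bogolyubov's method \cite{Bogolyubov}. Smoothing of this kind
was applied to the primes by Green \cite{Green}. We write $\beta^{\otimes k}$ for
the product measure on $\Z^k$.

\begin{Lemma}
\label{smoothing}
Let $k,F,C'\geq1$, $s\geq2$ and $\tau>0$. There is $\kappa\in(0,1)$, depending
only on these numbers, such that the following holds for all large $N$. Suppose
we are given at most $F$ non-negative functions $f$ supported on $[1,N]^k$, each
satisfying
\begin{equation}
\label{f-norms}
\|f\|_1\leq C',\qquad\|f\|_2\leq C'N^{-k/2}.
\end{equation}
Then there is a set $B\subseteq[1,N]$ with $|B|\geq\kappa N$ whose uniform
probability measure $\beta$ satisfies
\[
|T_\vv(f)-T_\vv(f*\beta^{\otimes k})|\leq\tau N^{-k}
\]
for each of the given functions and every $\vv\in\Z^k$.
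\end{Lemma}
\begin{Proof}
Let $\epsilon>0$ be small and use the maximum distance on $\T^k$. For each $f$,
take a maximal $(1/N)$-separated subset of
$\Sigma_f=\{\xi:|\widehat f(\xi)|\geq\epsilon\}$. The function $\widehat f$ has
Lipschitz constant at most $2\pi kC'N$. So $|\widehat f|\geq\epsilon/2$ on the
cubes of radius $\epsilon/(4\pi kC'N)$ about the chosen points, and these cubes
are disjoint. By Parseval's identity and \eqref{f-norms}, the number of points
is bounded in terms of $k,C',\epsilon$. Let $\Gamma\subset\T$ be the set of all
their coordinates, for all the given functions.

By the pigeonhole principle there is $B\subseteq[1,\epsilon N]$ with
$|B|\geq\lfloor\epsilon N\rfloor\lceil1/\epsilon\rceil^{-|\Gamma|}$ such that
$\|\gamma(n-n')\|\leq\epsilon$ for all $n,n'\in B$ and $\gamma\in\Gamma$. Thus
$|B|\geq\kappa N$ with $\kappa=\kappa(k,F,C',\epsilon)>0$. If $\xi\in\Sigma_f$,
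each coordinate $\xi_i$ is within $1/N$ of an element of $\Gamma$. Hence
$\|\xi_i(n-n')\|\leq2\epsilon$ for $n,n'\in B$, and
$|\widehat\beta(\xi_i)|^2\geq1-4\pi\epsilon$. Treating $\Sigma_f$ and its
complement separately, we obtain
\[
\begin{split}
|T_\vv(f)-T_\vv(f*\beta^{\otimes k})|
&\leq\int_{\T^k}|\widehat f(\xi)|^{2s}
\Bigl(1-\prod_{i=1}^k|\widehat\beta(\xi_i)|^{2s}\Bigr)\dx\xi\\
&\leq\bigl(4\pi ks\epsilon\,(C')^{2s-2}+\epsilon^{2s-2}\bigr)(C')^2N^{-k}.
\end{split}
\]
This is at most $\tau N^{-k}$ if $\epsilon$ is small enough.
\end{Proof}

Given $L\le\sqrt X$, we call a pattern $\h\in[1,L]^k$ \emph{exact} if there are
integers $x,y$ such that
\begin{equation}
\label{exact}
\{n\in[1,L]:\ x+n\in\A_X,\ y+n\in\A_X\}=\{h_1,\dots,h_k\}.
\end{equation}
Such $x$ and $y$ are positive, because the elements of $\A_X$ exceed $\sqrt X$.

\begin{Lemma}
\label{exactness}
The sum of $r(\h)^2$ over the patterns $\h\in[1,L]^k$ which are not exact is
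$\ll_kL^{k+1}\rho^{2k+2}X^2$.
\end{Lemma}
\begin{Proof}
There are $r(\h)^2$ pairs $(x,y)$ for which the left side of \eqref{exact}
contains the right side. If $\h$ is not exact, then for each such pair the left
side contains a further element $u$. Hence
\[
r(\h)^2\leq\sum_{u\in[1,L]\setminus\{h_1,\dots,h_k\}}r(h_1,\dots,h_k,u)^2 .
\]
We sum over $\h$ and apply \eqref{r-moments} with $k+1$ in place of $k$.
\end{Proof}

\smallskip
We can now prove Theorem \ref{Thm-patterns}. Take $C$ and $c_1$ from Lemma
\ref{windows}, and then $s,q,J,c$ from Lemma \ref{one-dim}. These numbers are
fixed before $k$ is given. Now let $k\geq1$, and put
\[
\ell=\lceil4kJ/c_1\rceil,\qquad
c_2=\frac{c_1}{2^{\ell+1}J},\qquad
\tau=\frac13(c_2c_1^k)^{2s}c^k,\qquad
L=(2\ell+1)N .
\]
For every set $I=\{i_1<\dots<i_k\}\subseteq[1,\ell]$ and every $\n\in[1,N]^k$ let
$\h_I(\n)=(2i_1N+n_1,\dots,2i_kN+n_k)$. This is a pattern in $[1,L]^k$. We define
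\begin{equation}
\label{f-def}
f_I(\n)=\frac{r(\h_I(\n))}{\lambda^kX}
=\frac1{\lambda^kX}\sum_x\ \prod_{t=1}^k1_{W_{x+2i_tN}}(n_t),
\end{equation}
and we set $f_I=0$ outside $[1,N]^k$. By \eqref{r-moments} and
$N\rho\le2\lambda$, the functions $f_I$ satisfy \eqref{f-norms} with a constant
$C'$ which depends on $k$ but not on $\lambda$. Hence the number $\kappa$ given by
Lemma \ref{smoothing} with $F=2^\ell$ does not depend on $\lambda$ either. We may
therefore fix
\[
\lambda=\max(1/\kappa,1/c).
\]
Let $B$ and $\beta$ be given by Lemma \ref{smoothing} for the functions $f_I$.
Since $|B|\geq N/\lambda$, Lemma \ref{windows} applies to $\beta$. So there is a
set $\mathcal G\subseteq[-N,X]$ with $|\mathcal G|\geq c_1X/J$ such that
$|W_x|\geq c_1\lambda$ for $x\in\mathcal G$, and such that the measures
$\nu_x=\mu_x*\beta$, $x\in\mathcal G$, lie in a single class of Lemma
\ref{one-dim}.

Let $d(x)$ be the number of $i\in[1,\ell]$ with $x+2iN\in\mathcal G$. Then
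$\sum_xd(x)\geq\ell c_1X/J$, and $d(x)\neq0$ for at most $2X$ integers $x$. Those
with $d(x)<k$ contribute at most $2kX\leq\ell c_1X/(2J)$. As $d(x)\leq\ell$, at
least $c_1X/(2J)$ integers have $d(x)\geq k$. Consequently there are a set $I$ of
$k$ indices and a set $\mathcal E$ of at least $c_2X$ integers such that
$x+2iN\in\mathcal G$ for all $x\in\mathcal E$ and $i\in I$. Write $f=f_I$. By
\eqref{f-def},
\[
(f*\beta^{\otimes k})(\n)\geq\frac{c_1^k}X\sum_{x\in\mathcal E}\
\prod_{t=1}^k\nu_{x+2i_tN}(n_t)\qquad(\n\in\Z^k).
\]
Let $\vv$ be as in the theorem, so that $q\mid v_t$ and
$|v_t|\leq1/\rho\leq N/\lambda\leq cN$ for every $t$. On product functions the form
$T_\vv$ factors over the $k$ coordinates. Thus Lemma \ref{one-dim} gives
\[
T_\vv(f*\beta^{\otimes k})
\geq\Bigl(\frac{c_1^k}X\Bigr)^{2s}\sum_{x_1,\dots,x_{2s}\in\mathcal E}\ \prod_{t=1}^k
T_{v_t}(\nu_{x_1+2i_tN},\dots,\nu_{x_{2s}+2i_tN})
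\geq3\tau N^{-k},
\]
and by the choice of $\beta$ we conclude that
\begin{equation}
\label{T-lower}
T_\vv(f)\geq2\tau N^{-k}.
\end{equation}

It remains to discard the unwanted patterns. Put $\theta=\tau/(4s(C')^{2s-1})$.
Let $f^*(\n)=f(\n)$ if $f(\n)\geq\theta N^{-k}$ and $\h_I(\n)$ is exact, and let
$f^*(\n)=0$ otherwise. Lemma \ref{exactness} gives
\[
\|f-f^*\|_2^2\leq\bigl(\theta^2+O_k(L\rho^2)\bigr)N^{-k}\leq4\theta^2N^{-k}
\]
for large $X$, because $L\rho^2\ll_k\rho=o(1)$. Replacing $f$ by $f^*$ in one
argument at a time, we find that
\[
T_\vv(f)-T_\vv(f^*)\leq2s\,\|f\|_1^{2s-2}\,\|f\|_2\,\|f-f^*\|_2\leq\tau N^{-k}.
\]
By \eqref{T-lower} we have $T_\vv(f^*)>0$. So $\vv$ is a signed sum of $2s$ points
$\n_j$ in the support of $f^*$, with $s$ signs of each kind. Put
$\h^{(j)}=\h_I(\n_j)$. The shifts $2i_tN$ cancel, and \eqref{signed-sum} holds.
The entries of $\h^{(j)}$ are at most $L\leq2(2\ell+1)\lambda/\rho$, and
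\[
r(\h^{(j)})\geq\theta(\lambda/N)^kX\geq\theta2^{-k}\rho^kX .
\]
Every $x$ counted by $r(\h^{(j)})$ lies in $[1,X]$, so Theorem
\ref{Thm-patterns} is proved.

For later use we record that all the patterns $\h^{(j)}$ are exact, and that
\begin{equation}
\label{aligned}
|h^{(j)}_t-h^{(1)}_{t'}|<N\quad\text{if and only if}\quad t=t'.
\end{equation}
Indeed, $h_t^{(j)}$ lies in $[2i_tN+1,2i_tN+N]$ for every $j$.

For Corollary \ref{Cor-log} take $m=1$, $b_1=0$, $\RR_1=\PP$ and $\eta=1/5$. Then
$\PP\subseteq\Sif$, and Mertens' theorem gives
$1/(2\log X)\leq V(X)\leq1/\log X$ for large $X$. Hence $\Q$ satisfies
\eqref{dense}, and Theorem \ref{Thm-patterns} applies.

\section{Proof of Theorem \ref{Thm-finite}}

The integers $s$, $q$ and $M$ depend only on $\Sif$ and $\delta$. Multiplication
by $q$ and congruence modulo $M$ can therefore be written out using addition. Let
$E(n)$ denote the formula
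\[
n\in\A\ \wedge\ Y<n\ \wedge\ n\leq X\ \wedge\ \exists n'\,(n=Mn'+a),
\]
in which $Y,X,a$ are now variables. With the $4s+5$ parameters
$\z=(Y,X,a,L,N,x_1,y_1,\dots,x_{2s},y_{2s})$, we let $\Phi(u;\z)$ be
\[
\begin{split}
\exists n_1\dots\exists n_{2s}\ \Bigl[\ &\bigwedge_{j=1}^{2s}
\bigl(1\leq n_j\leq L\ \wedge\ E(x_j+n_j)\ \wedge\ E(y_j+n_j)\ \wedge\
|n_j-n_1|<N\bigr)\\
&\wedge\ n_1+\dots+n_s=qu+n_{s+1}+\dots+n_{2s}\ \Bigr].
\end{split}
\]
This is an existential formula. It implies $u\leq sL$, so each of its instances
defines a finite set. The choice $L=0$ gives the empty set.

Let $\{u_1,\dots,u_k\}$ be a non-empty finite subset of $\N$, and put
$\vv=(qu_1,\dots,qu_k)$. Since $\A$ is $\delta$-dense and $V(X)\to0$, there is an
integer $X$ for which the construction of Section \ref{Sec-patterns} applies to
$\vv$. We take $a\in[0,M-1]$, $L$, $N$ and the patterns $\h^{(j)}$ from that
construction, and we put $Y=\lfloor\sqrt X\rfloor$. Then $E$ defines $\A_X$. Let
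$x_j,y_j$ satisfy \eqref{exact} for $\h^{(j)}$.

With these parameters, the first three conditions on $n_j$ say precisely that
$n_j$ is an entry of $\h^{(j)}$. By \eqref{aligned}, the fourth condition says
that all these entries have the same index $t$. By \eqref{signed-sum}, the final
equation then reads $qu=v_t$. Hence $\Phi(u;\z)$ holds if and only if
$u\in\{u_1,\dots,u_k\}$, and Theorem \ref{Thm-finite} follows.

\section{Proof of Theorem \ref{Thm-mult} and Corollary \ref{Cor-examples}}

The constants $0,1$ and the order are definable in $(\N,+)$. By Theorem
\ref{Thm-finite}, we may quantify over finite subsets of $\N$ by quantifying over
$\z$. The rest of the argument is classical, see \cite{Bes}. For $d\geq1$ we have
$d\mid n$ if and only if there is a finite set $U\subset\N$ such that $n\in U$
and every non-zero element of $U$ has the form $u+d$ with $u\in U$. Thus
divisibility by a positive integer is defined by
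\[
\exists\z\,\Bigl[\Phi(n;\z)\wedge\forall u'\,\Bigl(\Phi(u';\z)\wedge u'\neq0
\rightarrow\exists u\,\bigl(\Phi(u;\z)\wedge u'=u+d\bigr)\Bigr)\Bigr].
\]
For $n\geq1$, the number $n^2+n$ is the least positive common multiple of $n$ and
$n+1$. So the map $n\mapsto n^2$ is definable. Finally, $t=xy$ if and only if
$t+t+x^2+y^2=(x+y)^2$. The resulting formula has no parameters and depends only
on $\Phi$. It translates every sentence of $(\N,+,\times)$ effectively into an
equivalent sentence of $(\N,+,\A)$. Hence the theory of the latter structure is
undecidable, and Theorem \ref{Thm-mult} is proved.

For Corollary \ref{Cor-examples} we take $\eta=1/5$ and check that $\A$ is
$\delta$-dense in a sifted set for some $\delta>0$. In case (i) we use the sifted
set from the proof of Corollary \ref{Cor-log}, together with the Prime Number
Theorem.

Let $\PP_3$ be the set of primes $p\equiv3\bmod4$. No such prime divides a sum of
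two squares exactly once. In case (ii) we take $m=1$, $b_1=0$ and $\RR_1=\PP_3$.
Then $V(X)\asymp(\log X)^{-1/2}$, and by Landau's theorem \cite{Landau} there are
$\gg X(\log X)^{-1/2}$ sums of two squares up to $X$. In case (iii) we take
$(b_1,b_2)=(0,-1)$, $\RR_1=\PP$ and $\RR_2=\PP_3$. Then
$V(X)\asymp(\log X)^{-3/2}$, and Iwaniec \cite{Iwaniec} proved that there are
$\gg X(\log X)^{-3/2}$ primes of the form $x^2+y^2+1$ up to $X$.

For the twin primes we take $(b_1,b_2)=(0,2)$ and $\RR_1=\RR_2=\PP$, so that
$V(X)\asymp(\log X)^{-2}$. If their counting function is not $o(X/\log^2X)$, then
\eqref{dense} holds for some $\delta>0$ and infinitely many $X$. In every case
the conclusion follows from Theorem \ref{Thm-mult}.

\end{document}
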